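\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\OC}{\mathcal O}
\newcommand{\LG}{\mathfrak L}
\newcommand{\aG}{\mathfrak a}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\sol}{sol}
\title{On Jacobi sums \\ and Solomon's annihilator of real classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Let $F$ be a real abelian field and $p$ an odd prime unramified in $F$.
We show that, modulo any power of $p$, Solomon's element is a unit times an
explicit linear combination of reflected Jacobi sum relations. This gives a
short proof, without Euler systems, Iwasawa theory or $p$-adic $L$-functions,
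that it annihilates the $p$-class group of $F$. The annihilation theorem of
Belliard and Nguyen Quang Do is a special case.
\end{abstract}

\section{Introduction}

The oldest relations in the class groups of cyclotomic fields come from
factoring Jacobi sums. On a real field they reduce to multiples of the norm,
and so say nothing. For a real abelian field $F\neq\Q$ with group $G$ and
conductor $f$, and an odd prime $p\nmid f$, Solomon proposed a substitute.
Put $\zeta_f=\exp(2i\pi/f)$ and $\varepsilon_F=N_{\Q(\zeta_f)/F}(1-\zeta_f)$,
fix an embedding $\imath\colon\overline\Q\hookrightarrow\overline\Q_p$, and let
$\OC$ be the closure of $\imath(O_F)$. He conjectured
(\cite{So92}, conjecture 4.1) that
$$\sol_F:=\frac1p\sum_{g\in G}\log_p(\imath(\varepsilon_F^g))\,g^{-1}\in\OC[G]$$
annihilates $X_F\otimes\OC$, where $X_F$ is the $p$-class group of $F$.

When $p$ splits totally in $F$, Belliard and Nguyen Quang Do proved this
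for $f$ not a prime power. For $f$ a prime power they proved that
$(1-g_F)\sol_F$ annihilates $X_F$, where $g_F$ generates $G$
(\cite{BN05}, theorem 5.4). Their proof rests on theorem 1.3 of Rubin
\cite{Ru87}, which extends Thaine's method \cite{Th88}. All's proof of the
conjecture \cite{Al13} follows the same method, as do its versions for ray
classes \cite{Al17} and logarithmic classes \cite{Ja20}. Even in its most
direct form (see \cite{So09}, \S 3, for a related statement), the method
requires one to:
\begin{itemize}
\item lift circular units to auxiliary ramified extensions, and check norm
relations and congruences there;
\item apply Hilbert's theorem 90 and compute the valuations of the solution;
\item select the auxiliary prime by \v Cebotarev's theorem, so that it
represents at once a given ideal class and a given linear form on units.
\end{itemize}

We give a proof with none of these steps. Let $N$ be a power of $p$ which
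kills $X_F$, and let $\zeta=\imath(\zeta_f)$. There are two points.

\smallskip\noindent
$1)$ For each of the $f$ residues $b$ modulo $fN$ with $b\equiv1\bmod N$,
the Jacobi sums $J(\chi^b,\chi^N)$ over prime fields give an annihilator
$\alpha_b$ of the class group of $\Q(\mu_{fN})$. By Kummer duality its
mirror image $\alpha_b^*$ annihilates $X_F$ (\S\ref{mirror}).

\smallskip\noindent
$2)$ An elementary computation (\S\ref{logs}) gives
$$\sum_b\zeta^b\alpha_b^*\equiv(1-\zeta^{-N})(p-\tau_p)\sol_F \pmod N,
\eqno(\dag)$$
where $\tau_p\in G$ is the Frobenius of $p$. Both factors in front of $\sol_F$
are invertible, so $\sol_F$ is an annihilator (theorem \ref{main}), whatever
the conductor and whether or not $p$ splits.

\smallskip
Point $1)$ is classical, and we prove it in full only to show how little is
needed. The factorization goes back to Jacobi and Kummer (see \cite{We74});
it is the elementary case of Stickelberger's theorem, and the general case is
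not used. The idea of annihilating real classes by Leopoldt's reflection of
Stickelberger relations is due to Gras \cite{Gr79} and Oriat \cite{Or81}.
Nguyen Quang Do and Nicolas \cite{NN11} combine it with the Bloch--Kato
reciprocity law. The work closest to ours is Gras' paper \cite{Gr18}, which
expresses the reflected annihilator through logarithms of cyclotomic numbers
and compares it with Solomon's element. Gras starts from one Stickelberger
element, made integral by a factor $1-c\sigma_c^{-1}$ whose mirror image
$1-\sigma_c$ is not invertible.

Our contribution is the choice of the relations $\alpha_b$ and of the weights
$\zeta^b$, which produces $\sol_F$ itself up to a unit, with no decomposition
into characters. One may read $(\dag)$ as an integral group ring form of
Leopoldt's formula for $L_p(1,\chi)$. Indeed the quantities $z^x/(z^N-1)$ and
lemma \ref{log} below come from Koblitz's proof of that formula
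(\cite{Ko79}; see also \cite{Co82}).

\section{A few classical facts}\label{facts}

We keep $F$, $G$, $f$, $p$, $\imath$ and $X_F$ as above, and add the following
notations:
\begin{itemize}
\item[] $N=$ a power of $p$ such that $N>1$ and $NX_F=0$; \ $m=fN$.
\item[] $K=F(\mu_N)\subset L=\Q(\mu_m)$; \ $\Delta=\Gal(L/\Q)$.
\item[] $\sigma_a\in\Delta$ raises $\mu_m$ to the power $a\in(\Z/m)^\times$;
\ $j=\sigma_{-1}$.
\item[] $\tau_t\in G$ is induced by $\zeta_f\mapsto\zeta_f^t$, for $t$ prime
to $f$; thus $\sigma_a|_F=\tau_a$.
\item[] $\zeta=\imath(\zeta_f)$; \ $R=\Z_p[\zeta]\supset\OC$; \
$\{x\}=$ the fractional part of $x$.
\end{itemize}
Since $p\nmid f$, the ring $R$ is unramified over $\Z_p$, so that
$\log_p(R^\times)\subset pR$. For the same reason $1-z\in R^\times$ for every
$f$-th root of unity $z\ne1$. Expanding the norm $\varepsilon_F$ gives
\begin{equation}\label{sol}
\sol_F=\frac1p\sum_{t\in(\Z/f)^\times}\log_p(1-\zeta^t)\,\tau_t^{-1}.
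\end{equation}

Apart from Kummer theory, we use only the following textbook results.
\begin{itemize}
\item[(A)] The Artin map identifies the class group $\Cl_k$ of a number field
$k$ with $\Gal(H_k/k)$, where $H_k$ is the Hilbert class field, compatibly with
automorphisms of $k$. For $k'/k$ finite it identifies
$\Cl_k/N_{k'/k}\Cl_{k'}$ with $\Gal(H_k\cap k'/k)$. Every ideal class contains
infinitely many primes of absolute degree one (\cite{Ne99}, chapters VI, VII).
\item[(B)] If $u$ is a unit of an abelian field, then $u/\bar u$ is a root of
unity, because it is an algebraic integer whose conjugates all have absolute
value $1$ (Kronecker).
\item[(C)] If $\chi_1$, $\chi_2$ and $\chi_1\chi_2$ are non-trivial characters
of $\FF_\ell^\times$, then $J=\sum_{y\neq0,1}\chi_1(y)\chi_2(1-y)$ satisfies
$J\bar J=\ell$ (\cite{IR90}, chapter 8, \S 3).
\end{itemize}

\section{Jacobi sums in the mirror}\label{mirror}

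\subsection{Relations in the cyclotomic field}

\begin{defi}
Let $B=\{b\in\Z/m : b\equiv1\bmod N\}$. For $b\in B$ put
$$\alpha_b=\sum_{a\in(\Z/m)^\times}e_b(a)\,\sigma_a^{-1}\in\Z[\Delta],\qquad
e_b(a)=\Big\{\frac{ab}m\Big\}+\Big\{\frac{aN}m\Big\}
-\Big\{\frac{a(b+N)}m\Big\}.$$
\end{defi}
Thus $e_b(a)\in\{0,1\}$ is the carry in the addition of $ab$ and $aN$ modulo
$m$. As $N>1$ and $f>1$, none of $b$, $N$, $b+N$ vanishes modulo $m$. Hence
$e_b(a)+e_b(-a)=1$.

\begin{lem}[Jacobi, Kummer]\label{jacobi}
Each $\alpha_b$ annihilates $\Cl_L$.
\end{lem}
\begin{proof}
By (A) it suffices to treat a prime $\LG\nmid m$ of degree one. The prime
number $\ell$ below it splits totally in $L$, so $\ell\equiv1\bmod m$. Let
$\chi\colon\FF_\ell^\times\to\mu_m$ be the character of order $m$ defined by
$\chi(y)\equiv y^{-(\ell-1)/m}\bmod\LG$, and let
$J=\sum_{y\neq0,1}\chi^b(y)\chi^N(1-y)$. Then
$$\sigma_a(J)\equiv\sum_{y\in\FF_\ell}y^r(1-y)^s\pmod\LG,$$
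where $r=(\ell-1)(1-\{ab/m\})$ and $s=(\ell-1)(1-\{aN/m\})$ are positive
integers.

If $e_b(a)=1$, then $\{ab/m\}+\{aN/m\}>1$, that is, $r+s<\ell-1$. Since
$\sum_{y\in\FF_\ell}y^k=0$ for $0\le k<\ell-1$, the sum above vanishes, and
$\sigma_a^{-1}(\LG)$ divides $J$. These primes are distinct, so
$\LG^{\alpha_b}$ divides $(J)$. Both ideals become $(\ell)$ when multiplied by
their complex conjugates, the first because $e_b(a)+e_b(-a)=1$ and the second
by (C). Therefore $\LG^{\alpha_b}=(J)$.
\end{proof}

\subsection{Reflection}

\begin{defi}
The {\rm mirror image} of $\alpha=\sum_a n_a\sigma_a^{-1}\in\Z[\Delta]$ is
$$\alpha^*=\sum_a n_a\,a^{-1}\tau_a\in(\Z/N)[G].$$
\end{defi}

\begin{prop}[compare \cite{Or81} and \cite{Gr18}, \S\S 3, 5]\label{refl}
If $\alpha$ annihilates $\Cl_L$, then $\alpha^*$ annihilates $X_F$.
\end{prop}
\begin{proof}
Let $H$ be the Hilbert $p$-class field of $F$ and $E=H(\mu_N)$. The prime $p$
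is unramified in $H$ and totally ramified in $\Q(\mu_{pN})$, so these two
fields are linearly disjoint over $\Q$. It follows that
$\mu_{pN}\not\subset E$, and that the unramified extension $E/K$ has group
$\Gal(H/F)\simeq X_F$, compatibly with the action of $\Delta$.

Let $W=(K^\times\cap E^{\times N})/K^{\times N}$. The Kummer pairing
$X_F\times W\to\mu_N$, given by
$\langle c,w\rangle=c(\sqrt[N]{w})/\sqrt[N]{w}$, is perfect and satisfies
$\langle\tau_ac,w^{\sigma_a}\rangle=\langle c,w\rangle^a$. Hence
$$\langle c,w^\theta\rangle=\langle\theta^*c,w\rangle
\qquad\text{for all }\theta\in\Z[\Delta].$$
So we have to show that $\alpha$ annihilates $W$. As $F$ is real, $j^*=-1$,
and the same formula shows that $1-j$ acts on $W$ as squaring.

Let $w\in K^\times\cap E^{\times N}$. Since $E/K$ is unramified,
$(w)=\aG^N$ for some fractional ideal $\aG$ of $K$. Since $L/\Q$ is abelian,
$j$ acts trivially on $\Gal(H_K\cap L/K)\simeq\Cl_K/N_{L/K}\Cl_L$. Thus the
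class of $\aG^{1-j}$ is a norm from $\Cl_L$, and $\alpha$ kills it. This gives
$$w^{(1-j)\alpha}=u\beta^N,\qquad u\in O_K^\times,\ \beta\in K^\times .$$
By (B), $\xi=u^{1-j}$ is a root of unity. It represents the class of
$w^{4\alpha}$ in $W$, so it has an $N$-th root in $E$. As
$\mu_{pN}\not\subset E$, the order of $\xi$ is prime to $p$, and
$\xi\in K^{\times N}$. Therefore $4\alpha$ annihilates $W$, and so does
$\alpha$ because $p$ is odd.
\end{proof}

\section{From carries to logarithms}\label{logs}

\subsection{A congruence for the logarithm}

Below, $\sum_x'$ runs over the integers $x$ prime to $p$ with $0<x<N$.

\begin{lem}[see \cite{Ko79}, \cite{Co82}]\label{log}
For every $f$-th root of unity $z\neq1$ in $R$,
$$\frac1{z^N-1}\sideset{}{'}\sum_x\frac{z^x}x\equiv
\log_p(1-z)-\frac1p\log_p(1-z^p)\pmod{NR}.$$
\end{lem}
\begin{proof}
Write $(1-T^p)/(1-T)^p=1+ph(T)$, with $h\in T\,\Z[T,(1-T)^{-1}]$. The
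coefficients of $\lambda(Y)=\frac1p\log(1+pY)$ lie in $\Z_p$ and tend to $0$,
so $\lambda$ is congruent modulo $N$ to a polynomial $P\in\Z_p[Y]$. As formal
power series,
$$\lambda(h(T))=\frac1p\log(1-T^p)-\log(1-T)
=\sum_{x\geq1,\ p\nmid x}\frac{T^x}x .$$
Modulo $N$ the coefficients on the right have period $N$. Hence
$$(1-T^N)\,P(h(T))\equiv\sideset{}{'}\sum_x\frac{T^x}x\pmod{N\Z_p[[T]]}.$$
Multiplied by a suitable power of $1-T$, this becomes a congruence between
polynomials. Since $1-z$ is a unit, we may therefore put $T=z$. The lemma
follows, because $1-z^N$ is a unit and
$P(h(z))\equiv\lambda(h(z))=\frac1p\log_p(1-z^p)-\log_p(1-z)$.
\end{proof}

\subsection{Solomon's element as a sum of reflected relations}

\begin{prop}\label{key}
In $(R/NR)[G]$ we have
$$\sum_{b\in B}\zeta^b\alpha_b^*=(1-\zeta^{-N})(p-\tau_p)\sol_F .$$
\end{prop}
\begin{proof}
Fix $a\in(\Z/m)^\times$. Let $x$ be its least positive residue modulo $N$, let
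$t$ be its inverse modulo $f$, and put $z=\zeta^t$. As $b$ runs through $B$,
the least positive residue of $ab$ modulo $m$ runs through the numbers $x+kN$
with $0\le k<f$, and $\zeta^b=z^{ab}=z^{x+kN}$. Since $z^N$ is an $f$-th root
of unity other than $1$, we have $\sum_kz^{kN}=0$ and
$\sum_kkz^{kN}=f/(z^N-1)$. Therefore
$$\sum_{b\in B}\zeta^b\Big\{\frac{ab}m\Big\}
=\sum_{k=0}^{f-1}z^{x+kN}\,\frac{x+kN}{fN}=\frac{z^x}{z^N-1}.$$
The second term of $e_b(a)$ contributes nothing, since it is independent of
$b$ and $\sum_b\zeta^b=0$. The third reduces to the first by the shift
$b\mapsto b-N$ of $B$. Thus
$$\sum_{b\in B}\zeta^be_b(a)=(1-\zeta^{-N})\,\frac{z^x}{z^N-1}.$$

Multiply by $a^{-1}\tau_a=x^{-1}\tau_t^{-1}\in(\Z/N)[G]$ and sum over $a$. By
the Chinese remainder theorem, $x$ and $t$ vary independently. Lemma \ref{log}
evaluates the sum over $x$, and we get
$$\sum_{b\in B}\zeta^b\alpha_b^*=(1-\zeta^{-N})\sum_{t\in(\Z/f)^\times}
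\Big(\log_p(1-\zeta^t)-\frac1p\log_p(1-\zeta^{pt})\Big)\tau_t^{-1}.$$
By (\ref{sol}), the last sum is $p\sol_F-\tau_p\sol_F$.
\end{proof}

\section{Application: annihilation of real classes}

In \cite{BN05}, definition 5.2, the element $\sol^F_{F,2}$ is
$(1-g_F)\sol_F$ if $f$ is a prime power, and $\sol_F$ otherwise. We leave
aside $F=\Q$, whose class group is trivial.

\begin{theo}\label{main}
Let $F\neq\Q$ be a real abelian field and $p$ an odd prime unramified in $F$.
Then $\sol_F$ annihilates $X_F\otimes_{\Z_p}\OC$. In particular, if $p$ splits
totally in $F$, then $\sol_F$ and $\sol^F_{F,2}$ annihilate $X_F$.
\end{theo}
\begin{proof}
By lemma \ref{jacobi} and proposition \ref{refl}, every $\alpha_b^*$
annihilates $X_F$. By proposition \ref{key}, the element
$(1-\zeta^{-N})(p-\tau_p)\sol_F$ annihilates the $(R/NR)[G]$-module
$X_F\otimes_{\Z_p}R$. Now $1-\zeta^{-N}$ is a unit of $R$, and $p-\tau_p$ is a
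unit of $(R/NR)[G]$ because $p$ is nilpotent there. So $\sol_F$ annihilates
$X_F\otimes_{\Z_p}R$. This module contains $X_F\otimes_{\Z_p}\OC$, since $\OC$
is a direct summand of the $\Z_p$-module $R$. Finally, $\OC=\Z_p$ when $p$
splits totally, and $\sol^F_{F,2}$ is a multiple of $\sol_F$.
\end{proof}

\begin{itemize}
\item[] {\it Remark:} The assertion on $\sol^F_{F,2}$ is theorem 5.4 of
\cite{BN05}. The first assertion is Solomon's conjecture for $F$ real and $p$
odd, known since \cite{Al13}. The argument is specific to the $p$-adic
logarithm: it does not reprove Rubin's theorem for arbitrary equivariant maps
on units.
\end{itemize}

\end{document}
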